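# Every real algebraic number in [0,1) is the codegree Turán density of a single hypergraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge 3$ and every real algebraic number $\alpha\in[0,1)$, we prove that some single $k$-uniform hypergraph has codegree Turán density exactly $\alpha$. The rational case proves a conjecture of Gao, Pikhurko, Rong and Sun. It also answers the codegree case of a question of Tang and Zhou.

## 1. Introduction

For a $k$-graph $H$ and a $(k-1)$-set $S$, let $N(S)=\{v:S\cup\{v\}\in E(H)\}$. Write $\delta(H)=\min_S|N(S)|$, and let $|H|$ be the number of vertices. The *codegree Turán density* $\gamma(\mathcal F)$ of a family $\mathcal F$ is the limit of $\max\delta(H)/n$ over $\mathcal F$-free $k$-graphs $H$ on $n$ vertices [14]. Forbidden $k$-graphs always have an edge. Put
$$\Sigma_k=\{\gamma(F): F\text{ is a single }k\text{-graph}\}.$$

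The following was known for $k\ge3$.

* **Infinite families.** Mubayi and Zhao [14] showed that the densities are dense in $[0,1)$. Every real number in $[0,1)$ is now known to occur, by work of Li and Liu [10], Lin and Zhou [12], and Gao, Pikhurko, Rong and Sun [6].
* **Finite families.** Gao, Pikhurko, Rong and Sun [5] realized every rational in $[0,1)$. Tang and Zhou [17] extended this to $\ell$-degrees with $\ell>k/2$.
* **Single hypergraphs.** Keevash and Zhao [8] showed that $1-1/r\in\Sigma_k$ for all $r$, and these values are accumulation points [11, 16]. Also $1/4,1/3\in\Sigma_3$ [4, 15]. Ai, Ding, Liu and Yang [1] showed that $\Sigma_k$ is closed under $x\mapsto 1/(2-x)$. Xiao and Yang [18] showed that every real number field has generators in $\Sigma_k$ arbitrarily close to $1$.

Gao, Pikhurko, Rong and Sun [5, Conjecture 1.2] conjectured that $\Sigma_k$ contains every rational in $[0,1)$. Tang and Zhou [17] asked the same question for $\ell$-degrees. We prove the conjecture in a stronger form.

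**Theorem 1.** *For every $k\ge3$ and every real algebraic number $\alpha\in[0,1)$, there is a $k$-graph $F$ with $\gamma(F)=\alpha$.*

To our knowledge, it was not known that $\Sigma_k$ is dense in $[0,1)$, nor that every algebraic number in $[0,1)$ is the density of a finite family. We do not treat $\ell$-degrees with $\ell<k-1$.

**Method and credit.** The categorical product of a finite family has density at most that of the family. This is used, for example, in [9, 18]. The difficulty is to find an equally dense hypergraph that avoids the product.

We modify the cyclic constructions of [5, 14, 17] by cutting the circle into two or three arcs. We then show that, in any homomorphism from a suitable product, the arc of a vertex depends on only one coordinate. This reduces the problem to one factor.

Studying a colouring of a product through its rows, and passing to ultrafilters, are ideas from work on Hedetniemi's conjecture [2, 7]. Bounded certificates attached to a bounded set of anchors appear in [9, 18].

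## 2. Preliminaries and reduction

A *pattern* is a set with a $k$-ary relation that is invariant under permuting coordinates. The tuples in the relation are its *edges*, and they may have repeated entries. A $k$-graph is a pattern in which no edge has a repeated entry. Our $k$-graphs are finite unless stated otherwise.

A *homomorphism* maps edges to edges. A tuple is an edge of a *product* if each of its projections is an edge. A pattern is *total* if it is nonempty and every $(k-1)$-tuple, with repetitions allowed, extends to an edge. Products of total patterns are total. Let $E_k$ be the single edge on $\{1,\dots,k\}$.

We use two standard facts; compare [13, 14].

**(F1)** For all $\eta>0$ and $s\ge0$ there is $m_0$ with the following property. If $|H|\ge m\ge m_0$, $\delta(H)\ge\alpha|H|$ and $|W|\le s$, then at least half of the $m$-sets $U\supseteq W$ satisfy $\delta(H[U])\ge(\alpha-\eta)m$.

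**(F2)** Let $\mathcal F$ be finite, $\varepsilon>0$ and $s\geq 1$. Every large $H$ with $\delta(H)\ge(\gamma(\mathcal F)+\varepsilon)|H|$ contains the $s$-fold blow-up of a member of $\mathcal F$.

Fact (F1) follows from Hoeffding's inequality and a union bound. For (F2), (F1) gives $\Omega(|H|^{|X|})$ copies of some $X\in\mathcal F$, and Erdős's theorem [3] gives the blow-up. Applying (F2) to homomorphic images shows that, for finite families, $\gamma$ does not change if we forbid homomorphisms instead of copies.

Throughout, put
$$q=3\ \text{ if }k=3,\qquad q=2\ \text{ if }k\ge4.$$

**Theorem 2.** *Every algebraic number in $(0,1/q)$ belongs to $\Sigma_k$.*

**Theorem 3.** *If $x\in\Sigma_3$ and $0<x<1/2$, then $(1+x)/3\in\Sigma_3$.*

*Proof of Theorem 1.* We use two known results:

* the tight $3$-uniform cycle of length $10$ has codegree density $1/3$ [15];
* if $x\in\Sigma_k$, then $1/(2-x)\in\Sigma_k$ [1, Theorem 1.1].

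A single edge has density $0$. The map $\alpha\mapsto3\alpha-1$ triples the distance to $1/2$, so iterating it takes any $\alpha\in(1/3,1/2)$ into $(0,1/3]$. Hence Theorems 2 and 3 give all algebraic numbers in $[0,1/2)$, for every $k\ge 3$.

The map $\alpha\mapsto2-1/\alpha$ decreases $1/(1-\alpha)$ by one, so iterating it takes any $\alpha\in[1/2,1)$ into $[0,1/2)$. This gives the remaining values. ∎

## 3. A pattern that selects one factor

Define a pattern $T$ on $\mathbb Z_q$.

* For $k=3$, its edges are the permutations of $(j,j,j)$ and $(j,j,j+1)$. Thus the only completion of the pair $\{j,j+1\}$ is $j$.
* For $k\ge4$, its edges are the $0/1$-tuples whose weight (number of ones) is not $2$.

Let $q\mid b$ and $1\le a<b/q$. Cut $\mathbb Z_b$ into $q$ equal consecutive intervals $V_j$, $j\in\mathbb Z_q$, called *arcs*. Write $\operatorname{arc}(i)=j$ for $i\in V_j$, and put $I(i)=\{i+1,\dots,i+a\}$.

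The pattern $G=G(a,b)$ has vertex set $\mathbb Z_b$. A tuple is an edge if it satisfies both of the following conditions.

* **(G1)** Its arcs form an edge of $T$.
* **(G2)** If it is a permutation of $(i,\dots,i,i')$, then $i'\in I(i)$.

A constant $(k-1)$-tuple has exactly $a$ completions. Every other $(k-1)$-tuple has at least $b/q-1\ge a$.

For $b\mid n$, let $G_n$ be the $k$-graph with $n/b$ vertices at each *position* $i\in\mathbb Z_b$, whose edges are the $k$-sets with positions forming an edge of $G$. Then $\delta(G_n)\ge an/b-k$.

A *walk* in a pattern is a sequence $y_0,y_1,\dots$ such that every $(y_s,\dots,y_s,y_{s+1})$ is an edge. Every total pattern has an infinite walk.

**Lemma 4.** *Let $f:A\to G$ be a homomorphism with $A$ total. Then $\operatorname{arc}\circ f$ is onto, and its sum in $\mathbb Z_q$ over an edge is not the same for all edges.*

*Proof.* Along an infinite walk, $f$ advances by between $1$ and $a<b/q$ at each step. So it enters and leaves every arc. If all edge sums were equal, the arc after a step would be a function of the arc before it, and hence would always be the next arc. The average advance would then be $b/q$, a contradiction. ∎

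**Lemma 5.** *Let $A,B$ be total and let $f:A\times B\to G$ be a homomorphism. Then $\chi=\operatorname{arc}\circ f$ depends on only one of the two coordinates.*

*Proof.* Call $\chi_y=\chi(\cdot,y)$ the *row* of $y\in B$. Assume that some row is nonconstant. We show that all rows are equal.

**Step 1: every row is onto.**

Let $k\ge4$. Suppose that $\chi_y$ is onto and $\chi_{y'}$ is constant. Take an edge $(y,\dots,y,y'',y')$ of $B$ and any $u''\in A$. Since $k-2\ge2$, we can choose $u_1,\dots,u_{k-2}$ so that the values $\chi_y(u_i)$, the value $\chi_{y''}(u'')$ and the constant value of $\chi_{y'}$ have total weight $2$. Completing $(u_1,\dots,u_{k-2},u'')$ to an edge of $A$ contradicts (G1).

Let $k=3$, and let $S_y$ be the image of $\chi_y$. Since $A$ is total, for each edge $(y,y',y'')$ every pair in $S_y\times S_{y'}$ has a completion in $S_{y''}$. The same holds for permutations of the edge.

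Suppose that $S_y=\mathbb Z_3$, and let $y'$ be arbitrary. Then $j\in S_{y'}$ implies $j-1\in S_{y''}$, which implies $j-2\in S_{y'}$. Thus every row is onto.

If no row is onto, then after rotating the colours, $Y=\{y:S_y=\{0,1\}\}$ is nonempty. Consider an edge $(y,y',y'')$ with $y,y'\in Y$. We have $2\notin S_{y''}$, since otherwise the pair $\{2,0\}$ would give $2\in S_{y'}$. The pairs $(0,1)$ and $(1,1)$ then give $S_{y''}=\{0,1\}$. So $A\times Y$ is total and misses an arc, contrary to Lemma 4.

**Step 2: any two rows $\phi,\psi$ differ by a constant.**

Let $k\ge4$, and suppose that $\phi(u)\ne\psi(u)$ and $\phi(v)=\psi(v)$. The integers $\phi(u)+\psi(v)$ and $\phi(v)+\psi(u)$ form the set $\{0,1\}$ or $\{1,2\}$. Extend the two vertices of $B$ to an edge. Since all rows are onto, we can choose $k-3\geq1$ further vertices of $A$ so that the two total weights become $1$ and $2$. Complete these $k-1$ vertices to an edge of $A$. One of the two resulting product edges has weight $2$, a contradiction.

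Let $k=3$. For all $u,v$, the pairs $(\phi(u),\psi(v))$ and $(\phi(v),\psi(u))$ have a common completion in $T$. If $\phi\neq\psi$, we may assume that $(\phi(u),\psi(u))=(j,j+1)$ for some $u$. For every $v$ with $\psi(v)=j+2$, the common completion is $j+2$, so $\phi(v)=j+1$. Such a $v$ exists. Repeating this argument around $\mathbb Z_3$ gives $\psi=\phi+1$.

**Step 3: all rows are equal.**

We now have $\chi(u,y)=\phi(u)+c(y)$ with $\phi$ onto. Suppose that $c$ is nonconstant. We show that the sum of $\phi$ in $\mathbb Z_q$ is the same on all edges of $A$. By symmetry the same holds for $c$ on $B$, which contradicts Lemma 4.

For $k=3$, fix an edge $(y,y',y'')$ with $c(y)\ne c(y')$. Given an edge $(u,v,w)$ of $A$, we can arrange $\chi(u,y)\ne\chi(v,y')$ by swapping $u$ and $v$ if necessary. Every nonconstant edge of $T$ has sum $1$. Hence the sum of $\phi$ is $1-c(y)-c(y')-c(y'')$.

For $k\ge4$, let $W$ and $W'$ be the sets of weights of edges under $\phi$ and $c$. By totality, each meets every pair $\{i,i+1\}\subseteq\{0,\dots,k\}$. Suppose that $i,i+1\in W$. Complementing both $\phi$ and $c$ if necessary, assume $i\le k-2$. Then $W'$ contains $i+1$ or $i+2$. In either case we can order an edge of $A$ and an edge of $B$ so that their $0/1$-words have Hamming distance $2$, contrary to (G1). So $W$ contains exactly one of any two consecutive integers, and all its elements have the same parity. ∎

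A *track of length $L$* on a $k$-graph $X$ is a sequence of maps $f_0,\dots,f_L:V(X)\to\mathbb Z_b$ with two properties:

* $\operatorname{arc}f_s(u)$ does not depend on $s$;
* if $s<L$, $f_s$ equals $i$ on a $(k-1)$-set $S$, and $w\in N(S)$, then $f_{s+1}(w)\in I(i)$.

**Proposition 6.** *For every finite family $\mathcal F$ and every $L$, there is a $k$-graph $F$ with $\gamma(F)\le\gamma(\mathcal F)$ and the following property. For every homomorphism $f:F\to G$ there are a member $X\in\mathcal F$, a track $f_0,\dots,f_L$ on $X$, and homomorphisms $\pi_s:X\times E_k\to F$ for $s<L$, such that*
$$f(\pi_s(u,i))\in\{f_s(u),f_{s+1}(u)\}\quad\text{for all }u,i.$$

*Proof.* Write $\mathcal F=\{X_1,\dots,X_J\}$, repeating a member if necessary so that $J\ge2$. Build an infinite $k$-graph $A_j$ as follows. Start with the blow-up of $X_j$ with infinite classes. In each of countably many rounds, give every existing $(k-1)$-set infinitely many new private neighbours.

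A finite subgraph of $A_j$ embeds greedily in any large $k$-graph of linear minimum codegree that contains a large blow-up of $X_j$. By (F2) and the projections, every finite subgraph $F$ of $\Pi=\prod_jA_j$ with an edge satisfies $\gamma(F)\le\gamma(\mathcal F)$.

It suffices to prove the stated property for $\Pi$ in place of $F$. Indeed, the space of maps $V(\Pi)\to\mathbb Z_b$ is compact. Each such map then either violates an edge or admits the required data, and both alternatives are witnessed on finitely many vertices. A finite subcover gives $F$.

Let $A_j^*$ be the set of nonprincipal ultrafilters on $V(A_j)$. Call $(p_1,\dots,p_k)$ an edge if $U_1\times\dots\times U_k$ contains an edge of $A_j$ whenever $U_i\in p_i$ for all $i$.

This pattern is total. Given $p_1,\dots,p_{k-1}$, consider for each choice of $U_i\in p_i$ the set of completions of tuples in $U_1\times\dots\times U_{k-1}$. Finite intersections of these sets are infinite. So some nonprincipal ultrafilter $p_k$ contains them all, and it completes the edge.

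Given a homomorphism $f:\Pi\to G$, define
$$f^*(p_1,\dots,p_J)=\lim_{x_1\to p_1}\cdots\lim_{x_J\to p_J}f(x_1,\dots,x_J).$$
For a finite $k$-graph $Y$, call a map $\omega:V(Y)\to A_j^*$ *realizable* if, for every choice of sets $U_v\in\omega(v)$, some homomorphism $Y\to A_j$ sends each $v$ into $U_v$. Choosing the coordinates in the order $1,\dots,J$ gives the following.

$(*)$ *If $\omega_1,\dots,\omega_J$ are realizable, there is a homomorphism $\pi:Y\to\Pi$ with $f(\pi(v))=f^*(\omega_1(v),\dots,\omega_J(v))$ for all $v$.*

Taking $Y=E_k$ shows that $f^*:\prod A_j^*\to G$ is a homomorphism. By Lemma 4, $\operatorname{arc}\circ f^*$ depends on some coordinate $j$. By Lemma 5, applied to $A_j^*$ and $B=\prod_{i\ne j}A_i^*$, it depends on that coordinate alone.

Take a walk $y_0,\dots,y_L$ in $B$. For $u\in V(X_j)$, choose $p_u\in A_j^*$ containing the blow-up class of $u$. Let $f_s(u)$ be the value of $f^*$ at the point with $j$th coordinate $p_u$ and remaining coordinates $y_s$. By (G2), this is a track.

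Finally apply $(*)$ to $Y=X_j\times E_k$. Send $(u,i)$ to $p_u$ in coordinate $j$. In the other coordinates, send it to $y_s$ if $i<k$ and to $y_{s+1}$ if $i=k$. Coordinate $j$ is realizable because of the blow-up. The others are realizable by the definition of an edge of ultrafilters, after intersecting the prescribed sets over all $u$. This gives $\pi_s$. ∎

## 4. Tracks and rational values

The *profile* of a vertex $u$ in a track is $(f_0(u),\dots,f_L(u))$. Its entries lie in one arc, and we take maxima and minima in the linear order of that arc.

Suppose that every vertex of a $(k-1)$-set $S$ has the same profile as $u$, and let $w\in N(S)$. Then for $s<s'$,
$$\max_{s<i\le s'}f_i(w)\in I\Big(\max_{s\le i<s'}f_i(u)\Big),\quad\text{and likewise for minima.}\tag{1}$$
Indeed, $w$ lies in the arc of $u$ or in the next arc. Lift these two arcs to consecutive intervals of integers. Then $1\le f_{i+1}(w)-f_i(u)\le a$ holds in $\mathbb Z$, and these inequalities pass to maxima and minima.

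Call a vertex *typical* if at least $k-1$ vertices have its profile.

**Lemma 7.** *Given $G$ and $0<3\eta<\alpha<1$, there is $L$ such that the following holds for every large $X$ with $\delta(X)\ge(\alpha-\eta)|X|$. For every track of length $L$ on $X$, there are $s<s'$ and a nonempty list $D$ of typical vertices on which $f_s=f_{s'}$, such that the distributions $\mu^+,\mu^-$ on $D$ of*
$$f^+(u)=\max_{s\le i<s'}f_i(u),\qquad f^-(u)=\min_{s\le i<s'}f_i(u)$$
*satisfy $\mu^\pm(I(i))\ge\alpha-3\eta$ for every $i\in\mathbb Z_b$.*

*Proof.* Choose $m$ large in terms of $\eta$, and put $L=b^m$. At most $kb^{L+1}\le\eta|X|$ vertices are not typical. For each typical $u$, fix a $(k-1)$-set $S_u$ of vertices with its profile. Then $N(S_u)$ contains at least an $(\alpha-2\eta)$-fraction of the typical vertices.

Let $D$ consist of $m$ independent uniformly random typical vertices. With positive probability, for each $u\in D$ at least $(\alpha-3\eta)m$ entries of $D$ lie in $N(S_u)$. Fix such a list. Two of the $L+1$ maps, say $f_s$ and $f_{s'}$, agree on $D$. Now (1) gives the required bound for every $i$ in the support of $\mu^\pm$.

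For general $i$, let $i'$ be the last support point at or cyclically before $i$. Every support point in $I(i')$ lies in $I(i)$, so the bound holds for $i$ too. ∎

*Proof of Theorem 2 for rational $\alpha$.* Write $\alpha=a/b$ with $q\mid b$. Fix $0<\eta<1/(3b^3)$ and take $L$ from Lemma 7.

We use an extension family as in [5, 17]. Let $H$ be large with $\delta(H)>\alpha|H|$. By (F1), it has an induced subgraph $X$ of a fixed order to which Lemma 7 applies. For every list of $b$ sets of $k-1$ vertices of $X$, with repetitions allowed, some vertex of $H$ lies in more than $a$ of their neighbourhoods. Add one such vertex for each list, and let $Y$ be the resulting induced subgraph. These $k$-graphs $Y$ have bounded order, so they form a finite family $\mathcal F$ with $\gamma(\mathcal F)\le\alpha$.

We claim that no such $Y$ has a track of length $L$. Otherwise apply Lemma 7 to its restriction to $X$. The numbers $\mu^+(I(i))$ have average $\alpha$ and are at least $\alpha-3\eta$, so any two differ by at most $3b\eta$. Comparing consecutive intervals gives
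$$|\mu^+(i+a)-\mu^+(i)|\le3b\eta.$$
Choose $i_0$ with $\mu^+(i_0)\ge1/b$. Then $i_0+ra$ is in the support for every $0\le r<b$.

Choose $u_r\in D$ with $f^+(u_r)=i_0+ra$, and a $(k-1)$-set $S_r\subseteq V(X)$ of vertices with the profile of $u_r$. Some $w\in V(Y)$ lies in more than $a$ of the sets $N(S_r)$. By (1), some point lies in more than $a$ of the intervals $I(i_0+ra)$. But these intervals cover $\mathbb Z_b$ exactly $a$ times. This proves the claim.

Proposition 6 now gives $F$ with $\gamma(F)\le\alpha$ and no homomorphism to $G$. Thus $G_n$ is $F$-free, and $\gamma(F)=\alpha$. ∎

## 5. Irrational algebraic values

Fix an irrational algebraic $\alpha\in(0,1/q)$. Let $\beta=q\alpha$, and let $d$ be its degree. Fix a rational $\xi$ with $0<\xi<\min(\beta,1-\beta)/100$.

We take $a/b$ slightly above $\alpha$, so that Lemma 7 forces vertices into prescribed short intervals. We then delete edges through those intervals to encode an equation for $\beta$.

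### 5.1. An equation with positive coefficients

**Lemma 8.** *There are rationals $\rho^-<\beta<\rho^+$ with $\rho^+-\rho^-<\xi$, a rational $\lambda\ge1$, and rationals $c_1,\dots,c_d\in(0,1]$, such that the numbers*
$$\Delta^+=\frac{\lambda(\beta-\rho^-)}{\xi},\qquad \Delta^-=\frac{\rho^+-\beta}{\xi},\qquad\theta=\frac{\Delta^+}{\Delta^-},\qquad w_t=\Delta^-\theta^t$$
*satisfy $\theta\ge1$, $\ \sum_{t=1}^dc_t\theta^t=1$ and $\sum_{t=1}^dw_t<\xi$.*

*Proof.* We use a Möbius substitution, as in Vincent's root isolation theorem. Let $\rho^\pm\to\beta$ in such a way that $\theta_0=(\beta-\rho^-)/(\rho^+-\beta)\to0$. All other conjugates of $\theta_0$ tend to $-1$, so its monic minimal polynomial tends to $z(z+1)^{d-1}$. Eventually all its nonconstant coefficients are positive. The constant coefficient is then negative, since $\theta_0>0$ is a root.

Choose a rational $\lambda$ with $1\le\lambda\theta_0\le2$. Rescaling the polynomial gives $\sum c_t\theta^t=1$ with positive rational $c_t$, and $\theta\ge1$ implies $c_t\le1$. Finally $\Delta^-\to0$ and $\theta\le 2$, which gives the last inequality. ∎

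Given sets $P_0,\dots,P_d$ and relations $R_t\subseteq P_t\times P_{t+1}$, we define $2d$ *tests*. Each test $\tau$ has a source set, a base value $\rho_\tau$, and a function $g_\tau(y,x)$ defined for $y$ in the source.

| test | source | $\rho_\tau$ | $g_\tau(y,x)$ |
|---|---|---|---|
| forward $t$, $0\le t<d$ | $P_t$ | $\rho^-$ | $\rho^-+(\xi/\lambda)\mathbf 1[(y,x)\in R_t]$ |
| backward $t$, $1\le t<d$ | $P_{t+1}$ | $\rho^+$ | $\rho^+-\xi\,\mathbf 1[(x,y)\in R_t]$ |
| final | $P_0$ | $\rho^+$ | $\rho^+-\xi\sum_{t\ge1}c_t\mathbf 1[x\in P_t]$ |

Let $M$ be a common denominator of all possible values of these functions.

### 5.2. The construction

Call the first and last $3\xi$-fractions of each arc its *head* and *tail*. Let $Z_j$ be the union of the head and tail of $V_j$. Inside the heads and tails, choose the following pairwise disjoint intervals, with rational endpoints as fractions of the circle. For each $j\in\mathbb Z_q$, take:

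* intervals $J_0^j,\dots,J_d^j$ in the tail of $V_j$, where $J_t^j$ is more than a $w_t$-fraction of the arc for $t\ge1$;
* for every test $\tau$ and $1\le m\le M$, a *label interval* for $(j,\tau,m)$, placed in the head of $V_{j+1}$ if $m\le M\rho_\tau$ and in the tail of $V_{j+1}$ otherwise;
* $k-3$ *padding intervals* in $Z_j$.

The intervals $J_0^j$, the label intervals and the padding intervals are the *anchor intervals*. Choose $\zeta>0$ so that each is more than a $4\zeta$-fraction of the circle.

Since $\alpha$ is irrational, there are integers $r\ge1$ and $r'\ge0$ with $0<r\alpha-r'<\zeta$. Choose $a/b\in(\alpha,\alpha+\xi)$ close to $\alpha$, and then $\eta>0$ small, so that
$$h:=ra/b-r'<\zeta,\qquad r(\alpha-3\eta)-r'\ge(1-\zeta)h.\tag{2}$$
Multiply $a$ and $b$ by a common factor so that $b>1/\xi$ and all arcs, heads, tails and chosen intervals are intervals of $\mathbb Z_b$.

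Consider $G_n$ and put $N=n/q$. We use the same name for an interval and for the set of vertices positioned in it. Let $P_0^j=J_0^j$. For $t\ge1$, choose $P_t^j\subseteq J_t^j$ of size $\lfloor w_tN\rfloor$. Put each pair of $P_t^j\times P_{t+1}^j$ into $R_t^j$ independently with probability $\theta^{-t}$.

By Chernoff's bound, we can fix an outcome in which all out-degrees in $R_t^j$ are $(\Delta^++o(1))N$ and, for $t\ge1$, all in-degrees are $(\Delta^-+o(1))N$. Lemma 8 then gives, for every test in $V_j$ and every source vertex $y$,
$$\sum_{x\in V_j}g_\tau(y,x)=(\beta+o(1))N.\tag{3}$$

For each such $\tau$ and $y$, choose sets $C_{\tau,1}(y),\dots,C_{\tau,M}(y)\subseteq V_j$ with three properties:

* **(a)** every $x\in V_j$ lies in exactly $Mg_\tau(y,x)$ of them;
* **(b)** each has size $(\beta+o(1))N$;
* **(c)** a vertex $x\in Z_j$ lies in $C_{\tau,m}(y)$ exactly when $m\le Mg_\tau(y,x)$.

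To do this, use (c) on $Z_j$. Outside $Z_j$ we have $g_\tau=\rho_\tau$. Choose integers $z_m$ with sum $M\rho_\tau|V_j\setminus Z_j|$ so that the numbers $z_m+|C_{\tau,m}(y)\cap Z_j|$ differ by at most one. By (3), these numbers are $(\beta+o(1))N$. Since $|Z_j|=6\xi N$, we have $0\le z_m\le|V_j\setminus Z_j|$. Now add consecutive intervals of lengths $z_1,\dots,z_M$ in a cyclic ordering of $V_j\setminus Z_j$.

A *key* for $(j,\tau,m)$ consists of one vertex of its label interval and $k-3$ padding vertices. For $k\ge4$ we also require that exactly one vertex of the key lies in $V_1$. By (G1), a key for $(j,\tau,m)$ together with a vertex of $V_j$ has all its neighbours in $V_j$.

Obtain $G_n'$ from $G_n$ by deleting every edge $S\cup\{y,x\}$ such that, for some $(j,\tau,m)$,

* $S$ is a key for $(j,\tau,m)$,
* $y$ lies in the source of $\tau$ in $V_j$, and
* $x\notin C_{\tau,m}(y)$.

**Lemma 9.** $\delta(G_n')\ge(\alpha-o(1))n$.

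*Proof.* Let $S$ and $y$ be as above, and consider a $k$-set $e=S\cup\{y,x\}$ with $x\in V_j$. It satisfies (G1).

If $k\ge4$, then $e$ has at least three distinct positions, so (G2) is vacuous. If $k=3$, then (G2) matters only when $x$ and $y$ have the same position. In that case $g_\tau(y,x)=\rho_\tau$. Moreover, (G2) holds exactly when the label interval is in the head of $V_{j+1}$, because $2\xi<a/b<1/3-\xi$. By (c), this happens exactly when $x\in C_{\tau,m}(y)$.

It follows that $e\in E(G_n)$ whenever $x\in C_{\tau,m}(y)$, and that no deleted edge has $k-1$ vertices in one position.

Next, the deletion rule does not depend on how $e$ is written in this form. All source vertices of $e$ lie in $V_j$, which determines $j$. The unique label vertex of $e$ in $V_{j+1}$ determines $\tau$ and $m$. Another representation can only exchange $x$ with a padding vertex in $V_j$ when $x$ is itself a padding vertex, or exchange $x$ and $y$ when both lie in the source. By (c), neither exchange changes the rule.

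Thus $S\cup\{y\}$ has $(\beta+o(1))N=(\alpha+o(1))n$ neighbours in $G_n'$. A $(k-1)$-set within one position keeps all of its $an/b$ neighbours. Any remaining $(k-1)$-set loses only neighbours in $\bigcup_j Z_j$, so it keeps at least $(1/q-1/b-6\xi)n-k>\alpha n$. ∎

### 5.3. A finite family

Let $H$ have $n$ vertices and $\delta(H)\ge(\alpha+\varepsilon)n$, with $n$ large. By (F1), take an induced subgraph $X$ to which Lemma 7 applies, of a fixed order independent of $\varepsilon$. Put $V'=V(H)\setminus V(X)$.

An *anchoring* assigns distinct vertices of $X$ to the anchor intervals. Fix one. For each $(j,\tau,m)$, form a $(k-2)$-set $S^j_{\tau,m}$ from the anchor of that label and $k-3$ padding anchors, following the rule for keys. Put
$$h^j_\tau(y,x)=\frac1M\big|\{m:S^j_{\tau,m}\cup\{y,x\}\in E(H)\}\big|.$$

Let $Q_0^j$ consist of the anchor of $J_0^j$. Recursively define
$$\widetilde R_t^j=\{(y,x)\in Q_t^j\times V':h^j_{\text{forward }t}(y,x)>\rho^-\},$$
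and let $Q_{t+1}^j$ be the set of second coordinates of $\widetilde R_t^j$. Let $\tilde g^j_\tau$ be the functions in the table, with $Q_t^j,\widetilde R_t^j$ in place of $P_t,R_t$.

Let $\Omega_j$ be the set of $x\in V'$ such that $h^j_\tau(y,x)>0$ for some test $\tau$ and some $y$ in its source. Then $Q_t^j\subseteq\Omega_j$ for $t\ge1$, and every source vertex $y$ of $\tau$ satisfies
$$\sum_{x\in\Omega_j}h^j_\tau(y,x)\ge\delta(H)-|X|>\beta N.\tag{4}$$

We claim that at least one of the following statements fails.

* **(C1)** The sets $\Omega_j$ are pairwise disjoint.
* **(C2)** $h_\tau^j(y,x)\le\tilde g_\tau^j(y,x)$ for all $j$ and $\tau$, all $y$ in the source, and all $x\in\Omega_j$.

Suppose that both hold. Choose $j$ with $|\Omega_j|\le N$, sum (C2) over $x$, and use (4). The forward tests show that every vertex of $Q_t^j$ has out-degree greater than $\Delta^+N$ in $\widetilde R_t^j$. For $t\ge1$, the backward tests show that all in-degrees are less than $\Delta^-N$.

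Hence $|Q_1^j|>\Delta^+N=w_1N$, and double counting gives $|Q_{t+1}^j|>\theta|Q_t^j|$ for $t\geq1$. So $|Q_t^j|>w_tN$ for $1\le t\le d$. The final test now gives the contradiction
$$\beta N<\rho^+N-\xi\sum_tc_tw_tN=\beta N.$$

A failure of (C1) or (C2) has a certificate of bounded size. It consists of the vertices involved, together with a chain from $Q_0^j$ along $\widetilde R_0^j,\widetilde R_1^j,\dots$ for each membership in a set $Q_t^j$ that is used. For membership in $\Omega_j$, include a witnessing source vertex and its chain.

Add one certificate for every anchoring to $X$, and let $Y$ be the resulting induced subgraph. Its order is bounded independently of $\varepsilon$. So these $k$-graphs $Y$ form a finite family $\mathcal F$ with $\gamma(\mathcal F)\le\alpha$.

### 5.4. End of the proof of Theorem 2

Take $L$ from Lemma 7 and $F$ from Proposition 6. By Lemma 9, it remains to show that $G_n'$ is $F$-free.

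Suppose that $F\subseteq G_n'$. Apply Proposition 6 to the position map $F\to G$. We obtain a member $Y\in\mathcal F$, a track on it, and maps $\pi_s$. Apply Lemma 7 to $X\subseteq Y$.

**Finding an anchoring.** Any $r$ consecutive intervals of length $a$ cover the circle $r'$ times and cover one further interval of length $hb$. By (2), every interval of length $hb$ therefore has $\mu^\pm$-measure at least $(1-\zeta)h$. Packing such intervals, and then taking complements, gives
$$\big|\mu^\pm(I)-|I|/b\big|\le2\zeta\quad\text{for every interval }I.$$

Let $[i_1,i_2]$ be an anchor interval in an arc beginning at $o$. Its length exceeds $4\zeta b$, so $\mu^+([o,i_2])>\mu^-([o,i_1))$. Hence some $u\in D$ satisfies $i_1\le f^-(u)\le f^+(u)\le i_2$. Both $f_s(u)$ and $f_{s+1}(u)$ then lie in this interval.

These vertices form an anchoring. Write $u^{(i)}=\pi_s(u,i)$. For every anchor $u$, all the vertices $u^{(i)}$ lie in its anchor interval.

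**Contradicting its certificate.** If $S^j_{\tau,m}=\{v_1,\dots,v_{k-2}\}$, then $\{v_1^{(1)},\dots,v_{k-2}^{(k-2)}\}$ is a key for $(j,\tau,m)$. Let $\{i,i'\}=\{k-1,k\}$. Every edge $S^j_{\tau,m}\cup\{y,x\}$ of $Y$ lifts to an edge of $G_n'$ consisting of this key, $y^{(i)}$ and $x^{(i')}$.

Therefore, if $y^{(i)}$ lies in the source of $\tau$ in $V_j$ and $h_\tau^j(y,x)>0$, property (a) gives
$$x^{(i')}\in V_j,\qquad h_\tau^j(y,x)\le g_\tau(y^{(i)},x^{(i')}).\tag{5}$$

Apply (5) to the forward tests along the chains of the certificate. By induction, and for both choices of $i$:

* a certified membership $y\in Q_t^j$ implies $y^{(i)}\in P_t^j$;
* a certified membership $(y,x)\in\widetilde R_t^j$ implies $(y^{(i)},x^{(i')})\in R_t^j$.

A certified membership $x\in\Omega_j$ now implies $x^{(k)}\in V_j$. So the certificate cannot violate (C1).

For backward and final tests, the two implications and (5) give (C2). For a forward test, (5) gives $h^j_\tau\le\rho^-+\xi/\lambda$, while $h^j_\tau\le\rho^-$ outside $\widetilde R_t^j$ by definition. So the certificate cannot violate (C2) either. This contradiction proves Theorem 2. ∎

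## 6. Proof of Theorem 3

Let $K$ be a $3$-graph with $\gamma(K)=x\in(0,1/2)$, and put $\alpha=(1+x)/3$. Fix $\alpha'$ with $\max(x,1/3)<\alpha'<\alpha$, and note that $\alpha<1/2$.

A vertex colouring by $\mathbb Z_3$ is *legal* if no edge has colour sum $2$. A $3$-graph is *forcing* if every legal colouring has a monochromatic homomorphic image of $K$.

Take three equal colour classes. In each, place a $3$-graph of relative minimum codegree $x-o(1)$ that receives no homomorphism from $K$. Add all non-monochromatic triples whose sum is not $2$. A pair inside a class has $(\alpha-o(1))n$ neighbours, and any other pair has $(2/3-o(1))n$. Hence **every forcing $3$-graph has density at least $\alpha$**. It remains to find one of density at most $\alpha$.

**Lemma 10.** *(i) If $H$ is large and $\delta(H)\ge\alpha'|H|$, then every legal colouring with a class of size at most one has a monochromatic copy of $K$.*

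*(ii) For each $\varepsilon>0$, every large $H$ with $\delta(H)\ge(\alpha+\varepsilon)|H|$ is forcing.*

*Proof.* Suppose that the colour classes $U_i$ are $K$-free. A pair in $U_i$ has all its neighbours in $U_i\cup U_{i+1}$. So whenever $|U_i|\ge2$,
$$\delta(H)\le x|U_i|+|U_{i+1}|+o(|H|).$$
If some class has at most one vertex, choose $i$ with $|U_i|\ge2$ and $|U_{i+1}|\le1$. This contradicts $\alpha'>x$. Otherwise, summing the three inequalities gives $\delta(H)\le(\alpha+o(1))|H|$. ∎

### 6.1. Irreducible 3-graphs

A vertex set $P$ is *closed* if no edge has exactly two vertices in $P$. A $3$-graph $A$ is *irreducible* if $\delta(A)>|A|/3$ and no closed set satisfies $2\le|P|<|A|$. It is *robust* if it is irreducible after the deletion of any set of at most three vertices.

**Lemma 11.** *Every large $A$ with $\delta(A)\ge\alpha'|A|$ either is robust or has a robust induced subgraph $A'$ with $|A'|\ge|A|/3$ and $\delta(A')\ge|A'|/2$.*

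*Proof.* For a closed set $P$, a pair inside $P$ has all its neighbours in $P$. A pair with exactly one vertex in $P$ has all its neighbours outside $P$.

Suppose that deleting at most three vertices leaves a proper closed set $P$ with $|P|\ge2$. Then $A'=A[P]$ satisfies $\delta(A')\ge\delta(A)-3$ and
$$\delta(A)-3\le|A'|\le|A|-\delta(A)+3.$$
Since $\alpha'/(1-\alpha')>1/2$, we get $\delta(A')>|A'|/2+3$. The two observations above then show that $A'$ is robust. ∎

**Lemma 12.** *Let $A$ be irreducible, and let $P_1,P_2,P_3$ be sets of at least two vertices each. Suppose that no ordered edge $(v_1,v_2,v_3)$ has $v_i\in P_i$ for exactly two indices. Then every $P_i$ equals $V(A)$.*

*Proof.* Each $P_i$ contains a neighbourhood, so $|P_i|>|A|/3$.

Any two of the sets that intersect are equal. For example, let $u\in P_1\cap P_2$, $v\in P_1\setminus\{u\}$ and $w\in N(uv)$. The edge $(v,u,w)$ gives $w\in P_3$, and then $(u,v,w)$ gives $v\in P_2$.

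So we may assume that $P_1=P_2=P$. If $P_3=P$, then $P$ is closed and we are done. Otherwise $P_3\cap P=\emptyset$. For $u\in P$ and $v\notin P\cup P_3$, the set $N(uv)$ avoids $P\cup P_3$, which is impossible by size. Hence $V(A)=P\cup P_3$. But then $P_3$ is a proper closed set, a contradiction. ∎

Fix a *root edge* $(r_1,r_2,r_3)$. The *$i$-tree of depth $0$* is this edge, with *tip* $r_i$. For $\{i,j,l\}=\{1,2,3\}$, the $i$-tree of depth $s+1$ consists of a $j$-tree and an $l$-tree of depth $s$ sharing only the root edge, together with a new tip that forms an edge with their two tips.

**Lemma 13.** *If $A$ is irreducible, the $1$-tree of depth $25$ has a homomorphism to $A$ sending the root edge to any given ordered edge and the tip to any given vertex.*

*Proof.* Fix the image $(u_1,u_2,u_3)$ of the root edge. Let $P_i^s$ be the set of possible images of the tip of the $i$-tree of depth $s$. Then $P_i^{s+1}$ is the set of completions of pairs in $P_j^s\times P_l^s$. These sets increase with $s$.

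Suppose, say, that $w\in P_1^{s+1}\setminus P_1^s$, where $s\ge1$. By symmetry assume $w\ne u_2$. Then $N(u_2w)\subseteq P_3^{s+2}\setminus P_3^{s-1}$. So the total size of the three sets grows by more than $|A|/3$ between steps $s-1$ and $s+2$.

This cannot happen for all nine values $s=1,4,\dots,25$. Hence the sets are stationary by step $25$, and Lemma 12 applies. ∎

### 6.2. A finite family of cores

A *core* is a robust forcing $3$-graph that still contains $K$ after the deletion of any set of at most $4|K|$ vertices.

**Lemma 14.** *Some finite family of cores has density at most $\alpha$.*

*Proof.* Let $H$ have $n$ vertices and $\delta(H)\ge(\alpha+\varepsilon)n$, with $n$ large. We find a core in $H$ whose order is bounded independently of $\varepsilon$. By (F1), choose a bounded set $U$ such that Lemma 10(i) applies to $H[U]$.

Fix distinct $u_0,u_1,u_2\in U$. In an auxiliary graph on $V(H)$, join $v$ to $w$ if $vwu_i\in E(H)$ for at least two indices $i$. In any legal colouring that gives each $u_i$ colour $i$, these two edges determine the sum of the colours of $v$ and $w$.

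For $v\notin\{u_0,u_1,u_2\}$ we have $\sum_i|N(vu_i)|\ge(1+x)n$, so $v$ has auxiliary degree at least $xn/2$. Let $B$ consist of $u_0,u_1,u_2$ and a maximal set of other vertices with pairwise disjoint auxiliary neighbourhoods. Then $|B|\le3+2/x$. Every vertex outside $B$ has an auxiliary path of length two to $B$. Fix one such path for each.

Through these paths, every colouring $\psi$ of $B$ with $\psi(u_i)=i$ prescribes a colouring $\chi_\psi$ of all of $H$. By Lemma 10(ii), $\chi_\psi$ has an edge of sum $2$ or a monochromatic image of $K$. Record the vertices of this configuration, their paths, and $B$.

Let $W$ consist of $U$ and everything recorded, over all triples and all $\psi$. Its size is bounded. We claim that $H[W]$ is forcing. If a legal colouring misses a colour on $U$, apply Lemma 10(i). Otherwise it agrees with some $\chi_\psi$ on the corresponding configuration, which must therefore be a monochromatic image of $K$.

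By (F1), extend $W$ to a large bounded set inducing a $3$-graph $A$ with $\delta(A)\ge\alpha'|A|$. This $A$ is forcing. If it is not robust, replace it by the subgraph from Lemma 11, which is forcing by Lemma 10(ii). Since $\alpha'>x$, the result is a core. ∎

### 6.3. Combining the cores

Given a $3$-graph $X$, build $X^\circ$ from three disjoint copies of $X$. For every ordered pair $y_1,y_2$ of vertices in different copies, add a new vertex $y_3$ and the edge $y_1y_2y_3$. For each such edge and every vertex $y$ of the three copies, attach a $1$-tree of depth $25$ with root edge $(y_1,y_2,y_3)$ and tip $y$. All other vertices of these trees are new.

**Lemma 15.** *If $A$ is a core and $X$ is forcing, then $A\times X^\circ$ is forcing.*

*Proof.* Fix a legal colouring $\chi$, with rows $\chi_y:V(A)\to\mathbb Z_3$. Call a row *full* if it takes each value at least twice. Call it *flat* if it is constant outside a set of at most four vertices. Every edge $y_1y_2y_3$ of $X^\circ$ has the following two properties.

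**(R1)** *If $\chi_{y_1}$ is full, then $\chi_{y_1}$ and $\chi_{y_2}$ determine $\chi_{y_3}$.*

Fix $w\in V(A)$, and choose $u_0,u_1,u_2\ne w$ with different values under $\chi_{y_1}$. Two of the three sets $N(u_iw)$ have a common vertex. The two resulting edges exclude two values of $\chi_{y_3}(w)$.

**(R2)** *If $\chi_{y_1}$ and $\chi_{y_2}$ are not flat, then neither is $\chi_{y_3}$.*

Choose two vertices with different values under $\chi_{y_1}$, and two other vertices with different values under $\chi_{y_2}$. The four resulting sums cover $\mathbb Z_3$. So $\chi_{y_3}$ avoids each value on some neighbourhood, and neighbourhoods have size greater than $|A|/3>4$.

We now distinguish three cases, which cover all possibilities.

*Case 1: two copies contain full rows, at $y_1$ and $y_2$.* Consider the trees rooted at $(y_1,y_2,y_3)$. By (R1) and induction on depth, the tip of every $i$-subtree has row $\chi_{y_i}$. Thus all rows on the three copies equal $\chi_{y_1}$.

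The constant colouring of $X$ shows that there is a homomorphism $K\to X$. In particular $X$ has an edge, so $\chi_{y_1}$ is a legal colouring of $A$. Pair a monochromatic homomorphism $K\to A$ with the homomorphism $K\to X$. This gives a monochromatic image of $K$ in the product.

*Case 2: some copy has only flat rows.* Colour each vertex of this copy with the main value of its row. This colouring is legal, since $A$ has an edge avoiding any twelve vertices. So there is a monochromatic homomorphism $K\to X$. Pair it with a copy of $K$ in $A$ that avoids the at most $4|K|$ exceptional vertices of the rows involved.

*Case 3: two copies have no full rows, and each contains a row that is not flat.* Apply (R2) to the root edge through these two vertices and then along its trees. It follows that every row on one of these copies is neither flat nor full.

Such a row takes one value at most once. It takes each of the other two values, say $c(y)$ and $c(y)+1$, at least four times.

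Let $y_1y_2y_3$ be an edge of this copy. Delete from $A$ the at most three vertices at which these rows take their rare values. The remaining $3$-graph is irreducible. In it, let $P_i$ be the set where $\chi_{y_i}=c(y_i)+1$. Each $P_i$ and each complement has at least two vertices.

If $\sum_i c(y_i)=0$, the sets $P_i$ contradict Lemma 12. If $\sum_i c(y_i)=1$, their complements do. So $-c$ has sum $1$ on every edge of $X$. It is therefore a legal colouring with no monochromatic edge. This is impossible, since $X$ is forcing. ∎

*Completion of the proof of Theorem 3.* In a finite family of density at most $\alpha$, replacing a member $X$ by $X^\circ$ keeps the density at most $\alpha$. To see this, let $H$ be large with $\delta(H)\ge(\alpha+\varepsilon)|H|$, where $\alpha+\varepsilon\le1/2$. By Lemma 11, we may assume that $H$ is irreducible. By (F2), it contains three disjoint copies of some member. If that member is $X$, Lemma 13 extends these copies to a homomorphism $X^\circ\to H$.

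Replacing two members by their product also keeps the density at most $\alpha$, because of the projections.

Let $A_1,\dots,A_J$ be the cores from Lemma 14. Define
$$X_1=A_1,\qquad X_{j+1}=A_{j+1}\times X_j^\circ.$$
By induction, $X_j$ is forcing and $\gamma(\{X_j,A_{j+1},\dots,A_J\})\le\alpha$. Hence $\gamma(X_J)=\alpha$. This proves Theorem 3 and completes the proof of Theorem 1. ∎
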